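# On Tensor Powers of the Universal Sheaf

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Families and Their Tautological Functors
3. Duality Results
4. Computation of Hochschild Groups
5. Passage to the Moduli Stack
6. Sheaves on Integral Curves
7. Applications to Moduli Spaces

## 1. Introduction

Beilinson's theorem rebuilds a sheaf $F$ on $\mathbb P^2$ from the cohomology of three of its twists. When $F$ moves in a moduli space, these cohomology groups form the tautological bundles. One would like to know to what extent the multilinear algebra of these bundles describes the moduli space.

Let $\mathrm M_{\mathbb P^2}(r,\chi)$ be the moduli space of semistable sheaves with Hilbert polynomial $rt+\chi$. In [Ma] Maican used Beilinson's theorem to present various strata of this space as quotients of spaces of matrices. The number of strata grows quickly with $r$. A second method, which needs no stratification, was found by Ellingsrud and Strømme [ES] and developed in [Be] and [Mar]. It expresses the class of the diagonal through the Ext complex of the universal sheaf, and shows that the cohomology ring is tautological. Yuan [Yu] proved that the low Betti numbers of $\mathrm M_{\mathbb P^2}(r,\chi)$ are those of a Hilbert scheme of points, and Pi and Shen [PS] deduced a freeness theorem for tautological classes. For stabilization in positive rank see [CW].

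The corresponding question for derived categories concerns the functors
$$\Phi_w: D^b\big((\mathbb P^2)^{[w]}\big)\simeq D^b_{\mathfrak S_w}\big((\mathbb P^2)^w\big)\longrightarrow D^b(M)$$
given by the $w$-th external power of the universal sheaf on a moduli space $M$. The functor $\Phi_1$ is fully faithful if $M$ is a Hilbert scheme of at least two points [KS], but not for every $M$ [Re]. At the other extreme, Krug [Kr] recently showed that for large $w$ the external power embeds $D^b(M)$ into the derived category of the Hilbert scheme. For bundles on curves, embeddings of symmetric powers into moduli spaces were obtained in [TT] and [LM].

We describe $\Phi_w$ for every $w$. Our main theorem is the following.

*For $r\ge 3$ and arbitrary $\chi$, the functor $\Phi_w$ embeds the derived category of $(\mathbb P^2)^{[w]}$ into that of the moduli stack of semistable sheaves with Hilbert polynomial $rt+\chi$ if and only if $w\le r-2$.*

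We also prove an embedding theorem in every positive rank, with an explicit bound on $c_2$. In these ranges we obtain all Ext groups between $w$-fold tensor products of tautological bundles.

A direct computation of these groups would have to deal with sheaves on non-reduced curves. We avoid it as follows. In section 3 we show that on a fine moduli space $\Phi_w$ is always a quotient functor onto an admissible subcategory $\mathcal T_w$. We also identify the orthogonal of $\mathcal T_w$. It follows that $\Phi_w$ is fully faithful as soon as it kills no nonzero object, and this can be verified on any convenient set of sheaves. In section 4 we compute the Hochschild groups of $\mathcal T_w$. In section 5 we extend the criterion to moduli spaces that are not fine. In section 6 we verify it on integral curves, using Arinkin's autoduality theorem [Ar]. The consequences are drawn in section 7.

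In the table, $L$ is a certain line bundle. The integer $l$ is any integer such that there is a slope-stable bundle with the given rank and $c_1$ and with second Chern class $c_2-l$.

| Sheaves | Range | Result | Where |
|---|---|---|---|
| multiplicity $r\ge3$, any $\chi$ | $w\le r-2$ | $\Phi_w$ is fully faithful | (7.1) |
| multiplicity $r\ge3$, any $\chi$ | $w\ge r-1$ | $\Phi_w$ is not faithful | (7.1) |
| positive rank | $w(w+3)/2\le l$ | $\Phi_w$ is fully faithful | (7.2) |
| fine moduli space of dimension $n$ on a del Pezzo surface | $w<n$ | $D^b(M)=\langle L\otimes\mathcal T_{n-1-w}^\vee,\ \mathcal T_w\rangle$ | (3.3) |
| the same | all $w$ | $\operatorname{rk}K_0(\mathcal T_w)=b_0+b_2+\dots+b_{2w}$ | (4.1) |

For $r\ge4$ prime to $\chi$ we get a semiorthogonal decomposition of $D^b(\mathrm M_{\mathbb P^2}(r,\chi))$ with $r+1$ components, whose first and last members are derived categories of Hilbert schemes. We compute the ranks of the other components but do not identify them. In particular, we do not decide whether the moduli space has a full exceptional collection.

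## 2. Families and Their Tautological Functors

We work over $\mathbb C$. Functors between derived categories are understood to be derived, and $^\vee$ is the derived dual. For a perfect complex $K$ we write $\mathrm{Sym}^wK=(K^{\otimes w})^{\mathfrak S_w}$.

Let $X$ be a smooth projective variety. We put $D_w(X)=D^b_{\mathfrak S_w}(X^w)$, so that $D_0(X)=D^b(\mathbb C)$. A full (strong) exceptional collection on $X$ gives one in $D_w(X)$, see [KS]. Its members are induced from external products of the given objects, tensored with irreducible representations of the corresponding Young subgroups.

For $A\in D_w(X)$ and $E\in D^b(X)$ we put
$$\langle A,E\rangle=R\Gamma(X^w,A\otimes E^{\boxtimes w})^{\mathfrak S_w}.$$
Let $M$ be a smooth variety or stack, and let $\mathcal E$ be a perfect complex on $M\times X$ with fibers $E_s$. Its relative external power $\mathcal E^{\boxtimes w}$ lives on $M\times X^w$. We define
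$$\Phi_w:D_w(X)\longrightarrow D^b(M),\qquad \Phi_w(A)=p_{M*}(\mathcal E^{\boxtimes w}\otimes A)^{\mathfrak S_w}.$$
This construction commutes with base change in $M$. In particular, the fiber of $\Phi_w(A)$ at $s$ is $\langle A,E_s\rangle$. The Künneth formula gives
$$\Phi_u(A)\otimes\Phi_v(B)\simeq\Phi_{u+v}\big(\mathrm{Ind}_{\mathfrak S_u\times\mathfrak S_v}^{\mathfrak S_{u+v}}A\boxtimes B\big).\tag{2.1}$$

**(2.2) Lemma:** *Assume that $M=\mathbb P^w$ and that there is an exact triangle*
$$\mathcal O(1)\boxtimes E'\longrightarrow\mathcal E\longrightarrow\mathcal O\boxtimes E''.$$
*If $\Phi_w(A)=0$, then $\langle A,E'\rangle=\langle A,E''\rangle=0$.*

*Proof:* Represent the triangle by a termwise split exact sequence of complexes of vector bundles. Then $\mathcal E^{\boxtimes w}$ acquires an equivariant filtration with quotients
$$\mathcal O(j)\boxtimes\mathrm{Ind}\big(E'^{\boxtimes j}\boxtimes E''^{\boxtimes(w-j)}\big),\qquad 0\le j\le w,$$
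the term $j=w$ being a subobject. Hence $\Phi_w(A)$ has a filtration with quotients $W_j\otimes\mathcal O(j)$, where $W_w=\langle A,E'\rangle$ and $W_0=\langle A,E''\rangle$. This is its filtration with respect to the exceptional collection $\mathcal O,\dots,\mathcal O(w)$. Such a filtration is unique, so all $W_j$ vanish if $\Phi_w(A)=0$. Q.e.d.

**(2.3) Definition:** Assume that $X$ has a full exceptional collection and that $M$ is a smooth connected projective variety of dimension $n\ge1$. We call $\mathcal E$ *regular* if, for all $s,t\in M$:

(i) $\mathrm{Ext}^i(E_s,E_t)=0$ for $i\ne0,1$;

(ii) $\mathrm{Hom}(E_s,E_t)$ is $\mathbb C$ for $s=t$ and is zero otherwise;

(iii) the Kodaira–Spencer map $T_sM\to\mathrm{Ext}^1(E_s,E_s)$ is bijective.

**(2.4) Remark:** Let $F,F'$ be semistable sheaves on a polarized del Pezzo surface, with the same nonconstant Hilbert polynomial. Then $\mathrm{Ext}^2(F,F')=\mathrm{Hom}(F',F\otimes\omega)^*=0$. Thus the universal sheaf is regular on every positive-dimensional component of a projective fine moduli space of such sheaves. An example is $\mathrm M_{\mathbb P^2}(r,\chi)$ with $\gcd(r,\chi)=1$, which is irreducible of dimension $r^2+1$ by [LP1].

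## 3. Duality Results

In this section and the next, $\mathcal E$ is a regular family. Let $K$ be the relative $R\mathcal Hom$ complex on $M\times M$, with fiber $R\mathrm{Hom}(E_s,E_t)$ at $(s,t)$. Its restriction to the diagonal $\Delta$ has cohomology sheaves $\mathcal O_M$ and $T_M$, in degrees $0$ and $1$.

Since $X$ has a full exceptional collection, we can write $[\mathcal E]=\sum U_i\boxtimes a_i$ in K-theory. Then $[K]=\sum\chi(a_i,a_j)\,U_i^\vee\boxtimes U_j$, so $\det K$ is an external product of line bundles. Its restriction to $\Delta$ is $\omega_M$. We define the line bundle $L$ on $M$ by
$$\det K\simeq L\boxtimes(L^{-1}\otimes\omega_M).$$

Kernels on $M\times M$ will act from the second factor to the first, and we use the same letter for a kernel and its functor. Let $\Phi_w^!$ be the right adjoint of $\Phi_w$. By the Künneth formula and duality on $X^w$, the kernel of $\Phi_w\Phi_w^!$ is
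$$\Pi_w=\mathrm{Sym}^w(K^\vee).$$
Adjunction maps of integral functors are induced by maps of kernels [Ku, section 3]. Taking $\mathfrak S_w$-invariants, we see that the counit is induced by a map $\varepsilon_w:\Pi_w\to\mathcal O_\Delta$.

The next lemma is a form of the generalized Eagon–Northcott complexes [Ei, A2.6]. Its first assertion amounts to the embedding of $D^b(M)$ into $D_w(X)$, which is due to Krug [Kr].

**(3.1) Lemma:** *If $w\ge n$, then $\varepsilon_w$ is an isomorphism. If $w,w'\ge0$ and $w+w'=n-1$, there is an exact triangle*
$$\Pi_w\xrightarrow{\ \varepsilon_w\ }\mathcal O_\Delta\xrightarrow{\ \eta_w\ }R_w,\qquad R_w=\mathrm{Sym}^{w'}K\otimes\det K\,[n].$$

*Proof:* By (2.3)(i), $K$ is represented by a complex of vector bundles $K^0\to K^1$. Their ranks $a,b$ satisfy $b=a+n-1$. Let $\pi:\mathbb P\to M\times M$ be the bundle of lines in $K^0$. Let $Z\subset\mathbb P$ be the zero scheme of the composition $\mathcal O(-1)\to K^0\to K^1$.

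The identity endomorphisms define a closed embedding $M\to Z$ lying over $\Delta$, along which $\mathcal O(1)$ is trivial. It is bijective by (2.3)(ii). A tangent vector to $Z$ consists of two tangent vectors to $M$ at $s$ and a morphism between the corresponding deformations of $E_s$ which lifts the identity, taken up to a scalar. By (2.3)(iii) the two vectors must be equal, and by (2.3)(ii) the morphism is then unique up to a scalar. So the tangent spaces of $Z$ have dimension $n$, and $Z=M$. Its codimension in $\mathbb P$ is $b$.

Consequently, $\mathcal O_Z$ is resolved by the twisted Koszul complex $C$ with terms
$$C^{-i}=\Lambda^i(K^1)^\vee\otimes\mathcal O(w-i),\qquad 0\le i\le b.$$
Let $C'$ be the subcomplex with $i\le w$, and put $C''=C/C'$. We get a triangle
$$\pi_*C'\longrightarrow\mathcal O_\Delta\longrightarrow\pi_*C''.$$
The terms of $C'$ have no higher direct images. Thus $\pi_*C'$ is the Koszul complex with terms $\Lambda^i(K^1)^\vee\otimes\mathrm{Sym}^{w-i}(K^0)^\vee$, which is $\Pi_w$.

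If $w\ge n$, the twists occurring in $C''$ lie strictly between $-a$ and $0$, so $\pi_*C''=0$. Assume that $w<n$. We have $\omega_\pi=\mathcal O(-a)\otimes(\det K^0)^{-1}$. Putting $j=b-i$, we find that $C''^\vee\otimes\omega_\pi[a-1]$ is the truncated Koszul complex with terms
$$\Lambda^j(K^1)^\vee\otimes\mathcal O(w'-j)\otimes(\det K)^{-1}\quad\text{in degree } n-j,\qquad 0\le j<w'+a.$$
The terms with $j>w'$ have zero direct image. So the direct image of this complex is $\Pi_{w'}\otimes(\det K)^{-1}[-n]$. Duality for $\pi$ gives $\pi_*C''\simeq R_w$.

It remains to compare the map $\Pi_w\to\mathcal O_\Delta$ just constructed with $\varepsilon_w$. The complex $\mathrm{Sym}^w(K|_\Delta)$ has no negative cohomology and has $\mathcal O_M$ in degree zero. Hence
$$\mathrm{Hom}(\Pi_w,\mathcal O_\Delta)=H^0\big(M,\mathrm{Sym}^w(K|_\Delta)\big)=\mathbb C.$$
Our map is nonzero, being surjective on $\mathcal H^0$. The counit is nonzero because $\Phi_w$ is not the zero functor. Thus the two maps differ by a nonzero scalar. Q.e.d.

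The whole section rests on the following vanishing theorem.

**(3.2) Proposition:** *For every $A\in D_{n-1}(X)$ we have $R\mathrm{Hom}(\Phi_{n-1}(A),L)=0$.*

*Proof:* The kernel $R_{n-1}=\det K[n]$ gives the functor
$$G\longmapsto L\otimes R\mathrm{Hom}(G,L)^*.$$
This is $\iota\iota^*$, where $\iota:D^b(\mathbb C)\to D^b(M)$ sends $\mathbb C$ to $L$ and $\iota^*$ is its left adjoint. The unit of this adjunction is induced by a nonzero element of
$$\mathrm{Hom}(\mathcal O_\Delta,\det K[n])=H^0(M,\det K|_\Delta\otimes\omega_M^{-1})=\mathbb C.$$

The map $\eta_{n-1}$ is also nonzero. Otherwise $\mathcal O_\Delta$, which has projective dimension $n$, would be a direct summand of $\Pi_{n-1}$, a complex of vector bundles in degrees $1-n,\dots,0$. So $\eta_{n-1}$ induces the unit, up to a nonzero scalar.

Take $G=\Phi_{n-1}(A)$. The counit $\Pi_{n-1}(G)\to G$ has a section, as does the counit of any adjunction on the image of the left adjoint. Its composition with $\eta_{n-1}$ is zero. Hence the unit $G\to\iota\iota^*G$ is zero. This unit corresponds to the identity of $\iota^*G$, forcing $\iota^*G=0$. Q.e.d.

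Let $\mathcal T_w\subset D^b(M)$ be the thick subcategory generated by the image of $\Phi_w$.

**(3.3) Theorem:** *Let $\mathcal E$ be a regular family and let $w\ge0$.*

*(i) If $w\ge n$, then $\mathcal T_w=D^b(M)$. If $w<n$, there is a semiorthogonal decomposition*
$$D^b(M)=\big\langle L\otimes\mathcal T_{n-1-w}^\vee,\ \mathcal T_w\big\rangle .$$
*In both cases $\Pi_w$ is the kernel of the projection onto $\mathcal T_w$.*

*(ii) The functor $\Phi_w^!$ is fully faithful on $\mathcal T_w$, and $D_w(X)=\langle\Phi_w^!\mathcal T_w,\ \ker\Phi_w\rangle$.*

*(iii) Assume that $R\mathrm{Hom}(A,B)=0$ for all $B\in\ker\Phi_w$. Then*
$$R\mathrm{Hom}(A,A')\longrightarrow R\mathrm{Hom}(\Phi_wA,\Phi_wA')$$
*is an isomorphism for all $A'$.*

*Proof:* For $w\ge n$, part (i) is contained in (3.1). Assume that $w+w'=n-1$ with $w'\ge 0$. By (2.1) and (3.2),
$$R\mathrm{Hom}\big(\Phi_wA,\ L\otimes(\Phi_{w'}B)^\vee\big)=R\mathrm{Hom}(\Phi_wA\otimes\Phi_{w'}B,\ L)=0.$$
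This proves semiorthogonality.

By (3.1) every object $G$ lies in a triangle $\Pi_w(G)\to G\to R_w(G)$. The first term is $\Phi_w\Phi_w^!G$, which is in $\mathcal T_w$. Duality along the second factor of $M\times M$ gives
$$R_w(G)\simeq L\otimes\big(\Pi_{w'}(G^\vee\otimes L)\big)^\vee,$$
which is in $L\otimes\mathcal T_{w'}^\vee$. This proves (i).

By (i) the counit is an isomorphism on $\mathcal T_w$, so $\Phi_w^!$ is fully faithful there. By the triangle identity, the cone of the unit $A'\to\Phi_w^!\Phi_wA'$ lies in $\ker\Phi_w$. Adjunction gives $R\mathrm{Hom}(\ker\Phi_w,\Phi_w^!\mathcal T_w)=0$, and (ii) follows. Applying $R\mathrm{Hom}(A,-)$ to the unit gives (iii). Q.e.d.

## 4. Computation of Hochschild Groups

The categories $\mathcal T_w$ realize the truncations of the Hodge decomposition and of the algebra of polyvector fields.

**(4.1) Theorem:** *The group $K_0(\mathcal T_w)$ is free of rank $\sum_{p\le w}b_{2p}(M)$, and*
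$$HH^i(\mathcal T_w)\simeq\bigoplus_{p\le w}H^{i-p}(M,\Lambda^pT_M).$$

*Proof:* By (3.3)(ii), $\mathcal T_w$ is a semiorthogonal component of a category with a full exceptional collection. Hence $K_0(\mathcal T_w)$ is free. Moreover, the Hochschild homology of $\mathcal T_w$ is $K_0(\mathcal T_w)\otimes\mathbb C$, placed in degree zero.

Taking $w=n$, we see that $H^q(M,\Omega^p)=0$ for $p\neq q$. In particular, $\mathrm{Ext}^2(T_M,\mathcal O_M)=0$. Therefore $K|_\Delta\simeq\mathcal O_M\oplus T_M[-1]$ and
$$\Pi_w|_\Delta\simeq\bigoplus_{p\le w}\Omega_M^p[p].$$

Let $\Pi$ be the kernel of the projection onto an admissible subcategory. According to [Ku, section 4], the Hochschild cohomology of the subcategory is $\mathrm{Hom}^\bullet(\Pi,\Pi)$. Its Hochschild homology is $H^\bullet(M\times M,\Pi\otimes\Pi^{\mathsf T})$, where $\mathsf T$ exchanges the factors.

Take $\Pi=\Pi_w$, and let $R$ be the cone of $\varepsilon_w$. The direct image of $R\mathcal Hom(\Pi,R)$ on the second factor has fibers $R\mathrm{Hom}(\Pi(\mathcal O_t),R(\mathcal O_t))$. These vanish by (3.3)(i), so $\mathrm{Hom}^\bullet(\Pi,R)=0$. The convolution $\Pi\circ R$ is zero, because it gives the zero functor. Hence
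$$H^\bullet(\Pi\otimes R^{\mathsf T})=H^\bullet\big(M,(\Pi\circ R)|_\Delta\big)=0.$$
Thus the second copy of $\Pi$ may be replaced by $\mathcal O_\Delta$ in both formulas. We arrive at
$$HH^\bullet(\mathcal T_w)=H^\bullet\big(M,(\Pi_w|_\Delta)^\vee\big),\qquad HH_\bullet(\mathcal T_w)=H^\bullet(M,\Pi_w|_\Delta),$$
and both assertions follow. Q.e.d.

## 5. Passage to the Moduli Stack

Let $\mathfrak M$ be the stack of Gieseker semistable sheaves on $\mathbb P^2$ with a fixed nonconstant Hilbert polynomial, assumed nonempty. It is of finite type, and it is smooth by (2.4). Its moduli space is irreducible by [DL] and [LP1], so $\mathfrak M$ is irreducible. From now on $\mathcal E$ is the universal sheaf on $\mathfrak M\times\mathbb P^2$.

Scalar automorphisms act with weight $w$ on the values of $\Phi_w$. If the moduli space $M$ is fine, then $\mathfrak M=M\times B\mathbb G_m$, and morphisms between these values can be computed equally well on $M$.

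We approximate $\mathfrak M$ by moduli spaces of pairs, as was done for cohomology in [KLMP].

**(5.1) Proposition:** *Assume that $A=0$ is the only object of $D_w(\mathbb P^2)$ with $\langle A,F\rangle=0$ for all stable $F$ in $\mathfrak M$. Then $\Phi_w:D_w(\mathbb P^2)\to D^b(\mathfrak M)$ is fully faithful.*

*Proof:* Take $m$ so large that, for all $F$ in $\mathfrak M$, the sheaf $F(m)$ has no higher cohomology and $h^0(F(m))>w+1$. Let $V_m$ be the vector bundle on $\mathfrak M$ with fibers $H^0(F(m))$.

Consider the pairs $(F,s)$ in which $s:\mathcal O(-m)\to F$ is nonzero and does not factor through a proper subsheaf with the same reduced Hilbert polynomial as $F$. For large $m$ these pairs have a projective fine moduli space $N_m$, see [LP2] and [JS, section 12.1]. It is open in the total space of $V_m$, hence smooth and connected, of dimension $h^0(F(m))-\chi(F,F)$. Let $u:N_m\to\mathfrak M$ be the projection.

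We first turn the universal pair into a regular family. Let $Y$ be the blow-up of a plane at a point, with exceptional curve $e$. The line bundles $\mathcal O_Y(-e)$ and $\mathcal O_Y$ are exceptional, and
$$R\Gamma(\mathcal O_Y(-e))=0,\qquad R\Gamma(\mathcal O_Y(e))=\mathbb C.$$
To a pair we associate the complex
$$G=\mathrm{Cone}\big(\mathcal O(-m)\boxtimes\mathcal O_Y(-e)\longrightarrow F\boxtimes\mathcal O_Y\big)$$
on $X=\mathbb P^2\times Y$. This variety has a full exceptional collection. The complexes $G$ form a family $\mathcal G$ on $N_m\times X$. For two pairs we have an exact sequence
$$0\to\mathrm{Hom}(G,G')\to\mathbb C\oplus\mathrm{Hom}(F,F')\to H^0(F'(m))\to\mathrm{Ext}^1(G,G')\to\mathrm{Ext}^1(F,F')\to0,$$
and the other Ext groups vanish. This gives (2.3)(i).

A morphism $G\to G'$ is a couple $(\lambda,f)$ with $fs=\lambda s'$. If $\lambda=0$, then $s$ factors through $\ker f$, forcing $f=0$. If $\lambda\ne0$, then $s'$ factors through the image of $f$, so $f$ is an isomorphism. This gives (2.3)(ii).

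The pair is recovered from $G$, also in families, by decomposing with respect to the exceptional pair $\mathcal O_Y(-e),\mathcal O_Y$. So the Kodaira–Spencer map is injective. The exact sequence shows that its target has dimension $\dim N_m$. Thus $\mathcal G$ is regular.

Let $\Psi_w:D_w(X)\to D^b(N_m)$ be the functor of $\mathcal G$, and let $q:X^w\to(\mathbb P^2)^w$ be the projection. The functor $q^*$ is fully faithful. Since $R\Gamma(\mathcal O_Y(-e))=0$, we have $\Psi_wq^*\simeq u^*\Phi_w$.

Let $B\in\ker\Psi_w$ and let $F$ be stable. Every nonzero section of $F(m)$ gives a point of $N_m$. A subspace of $H^0(F(m))$ of dimension $w+1$ therefore gives a map $\mathbb P^w\to N_m$. The pull-back of $\mathcal G$ is a family as in (2.2), with $E'=F\boxtimes\mathcal O_Y$. Hence
$$\langle q_*B,F\rangle=\langle B,F\boxtimes\mathcal O_Y\rangle=0.$$
By hypothesis $q_*B=0$, so $R\mathrm{Hom}(q^*A,B)=0$ for every $A$. From (3.3)(iii) we conclude that $u^*\Phi_w$ is fully faithful for all large $m$.

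It remains to remove $u^*$. Fix $A$, $A'$ and an integer $i$, and put $J=\Phi_w(A)^\vee\otimes\Phi_w(A')$. It is enough to show that
$$H^i(\mathfrak M,J)\longrightarrow H^i(N_m,u^*J)$$
is bijective for large $m$. Scalars act with weight $-j$ on $J\otimes\mathrm{Sym}^jV_m^\vee$, so this complex has no cohomology for $j>0$. Thus pull-back to the total space of $V_m$ preserves the cohomology of $J$.

The complement of $N_m$ meets the fiber over $F$ in the union of the spaces $H^0(F'(m))$. Here $F'$ is zero or a proper subsheaf with the same reduced Hilbert polynomial as $F$. These subsheaves form a bounded family, and are parametrized by Quot schemes of dimension bounded independently of $F$ and $m$. For large $m$ the codimension of $H^0(F'(m))$ is $\chi((F/F')(m))$, which tends to infinity uniformly.

So the codimension of the complement of $N_m$ tends to infinity. The total space is smooth and $J$ is a fixed perfect complex. Hence, for large $m$, the local cohomology along the complement vanishes in degrees at most $i+1$. Q.e.d.

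## 6. Sheaves on Integral Curves

Let $w\ge1$ and $H=(\mathbb P^2)^{[w]}$. Let $I$ be the isospectral Hilbert scheme, with projections $\psi:I\to H$ and $\sigma:I\to(\mathbb P^2)^w$. Let $\delta$ be the determinant of the tautological bundle $\mathcal O^{[w]}$. By [BKR] and [Ha], the functor
$$\Theta:D^b(H)\longrightarrow D_w(\mathbb P^2),\qquad\Theta(B)=\sigma_*\psi^*(B\otimes\delta^{-1})\otimes\mathrm{sgn},$$
is an equivalence. For a sheaf $F$ on $\mathbb P^2$ the projection formula gives
$$\langle\Theta(B),F\rangle=R\Gamma(H,B\otimes Q_F),\qquad Q_F=(\psi_*\sigma^*F^{\boxtimes w})^{\mathrm{sgn}}\otimes\delta^{-1}.\tag{6.1}$$

Let $C\subset\mathbb P^2$ be an integral curve with a chosen smooth point $p$. Let $\bar J$ be its compactified Jacobian, which parametrizes torsion-free sheaves of rank one and degree zero. Both $\bar J$ and the Hilbert scheme $C^{[w]}\subset H$ are integral local complete intersections. We have the Abel–Jacobi map
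$$\alpha:C^{[w]}\longrightarrow\bar J,\qquad Z\longmapsto\mathcal Hom(I_{Z/C},\mathcal O_C(-wp)).$$

We need two results from [Ar]. The first is Theorems A and C there, and the second is in section 4.1.

(a) There is a symmetric Poincaré sheaf $\bar P$ on $\bar J\times\bar J$, flat over each factor, with maximal Cohen–Macaulay fibers. Its integral functor is an autoequivalence of $D^b(\bar J)$.

(b) For every $w$, the complexes $Q_F$ with $F\in\bar J$ are sheaves on $C^{[w]}$. They are the fibers of a maximal Cohen–Macaulay sheaf $Q$ on $C^{[w]}\times\bar J$, flat over $\bar J$. The sheaves $Q$ and $(\alpha\times1)^*\bar P$ are isomorphic outside a subset of codimension at least two.

By (a), the sheaf $(\alpha\times1)^*\bar P$ is flat over $C^{[w]}$ with maximal Cohen–Macaulay fibers, so it is maximal Cohen–Macaulay. The isomorphism in (b) therefore extends everywhere. By the flatness assertions, $Q_F$ is the derived pull-back along $\alpha$ of $\bar P_F=\bar P|_{\bar J\times\{F\}}$.

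**(6.2) Proposition:** *Let $r\ge w+2$ and $A\in D_w(\mathbb P^2)$. Assume that for each integral curve $C$ of degree $r$ there is an integer $d_C$ such that $\langle A,F\rangle=0$ for all torsion-free sheaves $F$ of rank one and degree $d_C$ on $C$. Then $A=0$.*

*Proof:* Write $A=\Theta(B)$ and fix $C$.

We first show that $\alpha$ is finite. Let $Z\subset C$ have length $w$. Since $r-3\ge w-1$, forms of degree $r-3$ surject onto $H^0(\mathcal O_Z)$. As $\omega_C=\mathcal O_C(r-3)$, we obtain
$$\mathrm{Hom}(I_{Z/C},\mathcal O_C)=H^1(I_{Z/C}\otimes\omega_C)^*=H^1(\omega_C)^*=\mathbb C.$$
Thus $Z$ is determined by the isomorphism class of $I_{Z/C}$. This sheaf is reflexive, so $Z$ is determined by $\alpha(Z)$. Being injective and proper, $\alpha$ is finite.

Fix a line bundle $\Lambda$ of degree $d_C$ on $C$. The bundle $\Lambda^{\boxtimes w}$ descends to the symmetric product of $C$. Let $\Lambda^{(w)}$ be the pull-back of the descended bundle to $C^{[w]}$. By the projection formula, $Q_{F\otimes\Lambda}=Q_F\otimes\Lambda^{(w)}$. Put
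$$G=\alpha_*\big(B|_{C^{[w]}}\otimes\Lambda^{(w)}\big).$$
By (6.1), for every $F\in\bar J$ we have
$$R\Gamma(\bar J,G\otimes\bar P_F)=\langle A,F\otimes\Lambda\rangle=0.$$
These are the derived fibers of the Fourier–Mukai transform of $G$. By (a), $G=0$. Since $\alpha$ is finite, $B|_{C^{[w]}}=0$. In other words, the support of $B$ does not meet $C^{[w]}$.

Finally, every $Z\in H$ lies on an integral curve of degree $r$. Indeed, $I_Z(w)$ is globally generated, so the sections of $I_Z(r)$ embed $\mathbb P^2\setminus Z$, and Bertini's theorem applies. Hence $B=0$. Q.e.d.

## 7. Applications to Moduli Spaces

Let $\mathfrak M(r,\chi)$ be the stack of semistable sheaves with Hilbert polynomial $rt+\chi$. Using $\Theta$, we regard $\Phi_w$ as a functor on $D^b((\mathbb P^2)^{[w]})$. We assume $w\ge1$.

**(7.1) Theorem:** *Let $r\ge3$ and let $\chi$ be arbitrary. The functor*
$$\Phi_w:D^b\big((\mathbb P^2)^{[w]}\big)\longrightarrow D^b(\mathfrak M(r,\chi))$$
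*is fully faithful if $w\le r-2$. It kills a nonzero object if $w\ge r-1$.*

*Proof:* Torsion-free sheaves of rank one on integral curves are stable. So the first assertion follows from (6.2) and (5.1).

For the second, choose an integer $a$ with $-1-\chi/r<a<2-\chi/r$. For a line $\ell$ and a sheaf $F$ in $\mathfrak M(r,\chi)$ we have
$$R\Gamma(F\otimes\mathcal O_\ell(a))=R\mathrm{Hom}(\mathcal O_\ell(1-a),F)[1].$$
The stable sheaves $\mathcal O_\ell(1-a)$ and $\mathcal O_\ell(-2-a)$ have slopes $2-a>\chi/r$ and $-1-a<\chi/r$. By semistability and Serre duality, only $\mathrm{Ext}^1$ survives on the right. Its dimension is $r$.

Let $\check{\mathbb P}^2$ be the dual plane. The sheaves $\mathcal O_\ell(a)$ form a flat family $\mathcal L$ on $\check{\mathbb P}^2\times\mathbb P^2$, with resolution
$$0\longrightarrow\mathcal O(-1)\boxtimes\mathcal O(a-1)\longrightarrow\mathcal O\boxtimes\mathcal O(a)\longrightarrow\mathcal L\longrightarrow0.$$
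The direct image of $\mathcal E\otimes\mathcal L$ on $\mathfrak M(r,\chi)\times\check{\mathbb P}^2$ is therefore a vector bundle $V$ of rank $r$. It lies in a triangle
$$U'\boxtimes\mathcal O(-1)\longrightarrow U\boxtimes\mathcal O\longrightarrow V$$
with $U$ and $U'$ perfect. In particular, $\det V=D\boxtimes\mathcal O(c)$ for a line bundle $D$ and an integer $c$.

Let $A\in D_w(\mathbb P^2)$ be the direct image along $\check{\mathbb P}^2$ of
$$\mathcal L^{\boxtimes w}\otimes\mathcal O_{\check{\mathbb P}^2}(-c-2)\otimes\mathrm{sgn}.$$
Since $w\ge2$, a tuple of distinct collinear points lies on exactly one line. Near such a tuple, $A$ is the direct image of a nonzero sheaf under a finite map. So $A\ne0$.

On the other hand, $\Phi_w(A)$ is the direct image along $\check{\mathbb P}^2$ of $\Lambda^wV\otimes\mathcal O(-c-2)$. For $w>r$ this bundle is zero. For $w=r$ it is $D\boxtimes\mathcal O(-2)$. For $w=r-1$ it is $V^\vee\otimes(D\boxtimes\mathcal O(-2))$, which is built from external products with $\mathcal O(-2)$ and $\mathcal O(-1)$. In every case $\Phi_w(A)=0$. Q.e.d.

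**(7.2) Theorem:** *Let $W$ be a slope-stable vector bundle on $\mathbb P^2$. Let $\mathfrak M$ be the stack of semistable sheaves with the rank and first Chern class of $W$, and with second Chern class $c_2(W)+l$. If $l\ge w(w+3)/2$, then*
$$\Phi_w:D^b\big((\mathbb P^2)^{[w]}\big)\longrightarrow D^b(\mathfrak M)$$
*is fully faithful.*

*Proof:* Assume that $\langle A,E\rangle=0$ for all stable $E$ in $\mathfrak M$. By (5.1) it is enough to show that $A=0$.

Let $C$ be an integral curve of degree $w+2$. Its arithmetic genus is $g=w(w+1)/2$. Choose a surjection $W\to\Lambda$ onto a line bundle on $C$, and let $W'$ be its kernel. In rank one we take $\Lambda=W|_C$. In higher rank we use a nowhere vanishing section of a large twist of $W^\vee|_C$.

Let $F$ be torsion-free of rank one on $C$, with $\chi(F)=\chi(\Lambda)-l$. Duality on $C$ gives
$$\dim\mathrm{Hom}(F,\Lambda)\ge-\chi(F\otimes\Lambda^{-1}\otimes\omega_C)=l+1-g\ge w+1.$$
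A nonzero map $F\to\Lambda$ is injective. The preimage of its image is a subsheaf of $W$ of colength $l$. This subsheaf is slope-stable and belongs to $\mathfrak M$.

Letting the map vary in a linear subspace $\mathbb P^w\subset\mathbb P(\mathrm{Hom}(F,\Lambda))$, we get a family of stable sheaves
$$0\longrightarrow\mathcal O\boxtimes W'\longrightarrow\mathcal E'\longrightarrow\mathcal O(-1)\boxtimes F\longrightarrow0.$$
The functor of this family kills $A$, because it does so on every fiber. Twisting by $\mathcal O_{\mathbb P^w}(1)$ and applying (2.2), we find $\langle A,F\rangle=0$. Now (6.2) gives $A=0$. Q.e.d.

For $a\in D^b(\mathbb P^2)$ let $U(a)=\Phi_1(a)$ be the tautological complex, with fiber $R\Gamma(F\otimes a)$ at $F$. We write $\mathbb S_\lambda$ for the Schur functor of a partition $\lambda$.

**(7.3) Corollary:** *Assume that $\Phi_w$ is fully faithful, as in (7.1) or (7.2). Then for all $a_i,b_i\in D^b(\mathbb P^2)$,*
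$$\mathrm{Ext}^\bullet\Big(\bigotimes_{i=1}^wU(a_i),\ \bigotimes_{i=1}^wU(b_i)\Big)\simeq\bigoplus_{\tau\in\mathfrak S_w}\ \bigotimes_{i=1}^w\mathrm{Ext}^\bullet_{\mathbb P^2}(a_i,b_{\tau(i)}).$$
*For large $m$, the vector bundles*
$$\mathbb S_\lambda U(\mathcal O(m))\otimes\mathbb S_\mu U(\mathcal O(m+1))\otimes\mathbb S_\nu U(\mathcal O(m+2)),\qquad|\lambda|+|\mu|+|\nu|=w,$$
*suitably ordered, form a strong exceptional collection.*

*Proof:* By (2.1), $\bigotimes U(a_i)$ is the image of the object induced from $a_1\boxtimes\dots\boxtimes a_w$. The formula follows from Frobenius reciprocity and the Künneth formula. The bundles listed are the images of the collection in $D_w(\mathbb P^2)$ obtained from $\mathcal O(m),\mathcal O(m+1),\mathcal O(m+2)$. Q.e.d.

**(7.4) Corollary:** *Assume in addition that the moduli space $M$ is fine. Then $b_0(M)+b_2(M)+\dots+b_{2w}(M)$ is the Euler number of $(\mathbb P^2)^{[w]}$, and*
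$$\bigoplus_{p\le w}H^{i-p}(M,\Lambda^pT_M)\simeq HH^i\big((\mathbb P^2)^{[w]}\big)\quad\text{for all } i.$$

*Proof:* Apply (4.1) to $\mathcal T_w\simeq D^b((\mathbb P^2)^{[w]})$. Q.e.d.

The first assertion recovers the stabilization of Betti numbers studied in [Yu] and [CW]. The second, applied to consecutive values of $w$, determines the cohomology of $\Lambda^pT_M$ on a fine space $\mathrm M_{\mathbb P^2}(r,\chi)$ for every $p\le r-2$. For instance, if $r\ge3$, then $h^0(T_M)=8$, $h^1(T_M)=10$, and the higher cohomology of $T_M$ vanishes.

**(7.5) Theorem:** *Let $M=\mathrm M_{\mathbb P^2}(r,\chi)$ with $\gcd(r,\chi)=1$, and let $2\le w\le r-2$. There is a semiorthogonal decomposition*
$$D^b(M)=\Big\langle D^b\big((\mathbb P^2)^{[r-w]}\big),\ \mathcal A_{r-1},\dots,\mathcal A_1,\ D^b\big((\mathbb P^2)^{[w]}\big)\Big\rangle.$$
*The category $\mathcal A_i$ is a semiorthogonal component of $D^b((\mathbb P^2)^{[w+ir]})$, and*
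$$\operatorname{rk}K_0(\mathcal A_i)=\sum_{w+(i-1)r<p\le w+ir}b_{2p}(M).$$

*Proof:* Fix a line $\ell$ and an integer $a$ as in the proof of (7.1). Then $U(\mathcal O_\ell(a))$ is a vector bundle of rank $r$. Its determinant $D$ is a direct summand of its $r$-th tensor power, so $D\in\mathcal T_r$. By (2.1) we have $D\otimes\mathcal T_v\subset\mathcal T_{v+r}$ for all $v$. By (3.3), the categories
$$\mathcal B_i=D^{-i}\otimes\mathcal T_{w+ir},\qquad0\le i\le r-1,$$
form an increasing chain of admissible subcategories.

Let $\mathcal A_i$ be the right orthogonal of $\mathcal B_{i-1}$ in $\mathcal B_i$. The assertions about $\mathcal A_i$ follow from (3.3)(ii) and (4.1). By (7.1), $\mathcal B_0\simeq D^b((\mathbb P^2)^{[w]})$.

Since $\dim M=r^2+1$, part (i) of (3.3) shows that the right orthogonal of $\mathcal B_{r-1}$ is $D^{1-r}\otimes L\otimes\mathcal T_{r-w}^\vee$. As $r-w\le r-2$, (7.1) applies again. So this orthogonal is equivalent to the opposite of $D^b((\mathbb P^2)^{[r-w]})$, and hence, by derived duality, to that category itself. Q.e.d.

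For $r=4$ and $w=2$, the Betti numbers computed in [CM] show that the five components have ranks $9,55,64,55,9$.

## References

[Ar] D. Arinkin, *Autoduality of compactified Jacobians for curves with plane singularities*, J. Algebraic Geom. 22 (2013); arXiv:1001.3868.

[Be] A. Beauville, *Sur la cohomologie de certains espaces de modules de fibrés vectoriels*, in Geometry and Analysis (Bombay, 1992), 1995.

[BKR] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001).

[CM] J. Choi, M. Maican, *Torus action on the moduli spaces of torsion plane sheaves of multiplicity four*, J. Geom. Phys. 83 (2014).

[CW] I. Coskun, M. Woolf, *The stable cohomology of moduli spaces of sheaves on surfaces*, J. Differential Geom. 121 (2022).

[DL] J.-M. Drézet, J. Le Potier, *Fibrés stables et fibrés exceptionnels sur $\mathbb P_2$*, Ann. Sci. École Norm. Sup. 18 (1985).

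[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[ES] G. Ellingsrud, S. A. Strømme, *Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$*, J. Reine Angew. Math. 441 (1993).

[Ha] M. Haiman, *Hilbert schemes, polygraphs and the Macdonald positivity conjecture*, J. Amer. Math. Soc. 14 (2001).

[JS] D. Joyce, Y. Song, *A theory of generalized Donaldson–Thomas invariants*, Mem. Amer. Math. Soc. 217 (2012).

[KLMP] Y. Kononov, W. Lim, M. Moreira, W. Pi, *Cohomology rings of the moduli of one-dimensional sheaves on the projective plane*, arXiv:2403.06277.

[Kr] A. Krug, *Embeddings of derived categories of moduli spaces into symmetric powers*, arXiv:2610.10708.

[KS] A. Krug, P. Sosna, *On the derived category of the Hilbert scheme of points on an Enriques surface*, Selecta Math. 21 (2015).

[Ku] A. Kuznetsov, *Hochschild homology and semiorthogonal decompositions*, arXiv:0904.4330.

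[LM] K.-S. Lee, H.-B. Moon, *Derived categories of symmetric products and moduli spaces of vector bundles on a curve*, preprint, 2023.

[LP1] J. Le Potier, *Faisceaux semi-stables de dimension 1 sur le plan projectif*, Rev. Roumaine Math. Pures Appl. 38 (1993).

[LP2] J. Le Potier, *Systèmes cohérents et structures de niveau*, Astérisque 214 (1993).

[Ma] M. Maican, *On two notions of semistability*, Pacific J. Math. 234 (2008).

[Mar] E. Markman, *Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces*, arXiv:math/0406016.

[PS] W. Pi, J. Shen, *Generators for the cohomology ring of the moduli of one-dimensional sheaves on $\mathbb P^2$*, arXiv:2204.05866.

[Re] F. Reede, *The Fourier–Mukai transform of a universal family of stable vector bundles*, arXiv:2009.04907.

[TT] J. Tevelev, S. Torres, *The BGMN conjecture via stable pairs*, Duke Math. J. 173 (2024).

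[Yu] Y. Yuan, *Motivic measures of moduli spaces of 1-dimensional sheaves on rational surfaces*, arXiv:1509.00143; *Some Betti numbers of the moduli of 1-dimensional sheaves on $\mathbb P^2$*, arXiv:2207.08060.
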